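\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}\newcommand{\BD}{\mathbb D}\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}\newcommand{\BE}{\mathbb E}\newcommand{\BZ}{\mathbb Z}
\newcommand{\cL}{\mathscr L}\newcommand{\hL}{\widehat{\mathscr L}}\newcommand{\cB}{\mathscr B}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}\newcommand{\cV}{\mathcal V}
\newcommand{\Hphi}{\mathcal H^{\varphi}}\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\off}{off}\DeclareMathOperator{\Bad}{Bad}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2.}}

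\begin{document}

\title[Exact Hausdorff measure of CLE$_4$ geodesics]{The conformally invariant metric on CLE$_4$:\\ the exact Hausdorff measure of geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kammerer, Kavvadias, Miller and Tian proved that any two loops of a CLE$_4$ are joined by a geodesic of the conformally invariant metric, and that the part of a geodesic which lies on no loop has Hausdorff dimension zero. We determine the exact size of this set. For every geodesic of length $d$, its Hausdorff measure in the gauge $\varphi(r)=\log\log\log(1/r)/\log(1/r)$ equals $2d$, and the number of sets of diameter $\varepsilon$ needed to cover it is asymptotic to $2d\log(1/\varepsilon)$. We also prove that no path between the same two loops has smaller measure off the loops. The CLE$_4$ metric is therefore the shortest-path metric of an explicit Hausdorff measure.
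\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The conformal loop ensemble CLE$_4$ is a random collection of disjoint simple loops in a simply connected domain \cite{SW12}. Werner and Wu \cite{WW13a} found a conformally invariant way of discovering its loops from the boundary, called the \emph{uniform exploration}. In a series of three papers, Kammerer, Kavvadias, Miller and Tian showed that the discovery times are the distances to the boundary for a metric on the set of loops. The metric is constructed in \cite{KKMT1} and its geodesics in \cite{KKMT2}. In \cite{KKMT3}, both are shown to be unique and determined by the loops. These papers also report an earlier, unpublished construction of the metric by Sheffield, Watson and Wu.

A geodesic moves along a loop at no cost, so all of its length is carried by the points which lie on no loop. One of the main results of \cite{KKMT2} is that these points form a set of Hausdorff dimension zero; the proof covers it by $\varepsilon^{-o(1)}$ squares of side $\varepsilon$. This leaves open how large the set is, and whether the length can be read off from it.

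We answer both questions. The covering number is logarithmic, the set has an exact Hausdorff gauge, and in both cases the constant is twice the length. We then show that geodesics minimize this Hausdorff measure among all paths, which gives a formula for the metric in terms of the loops alone.

\subsection{Exact Hausdorff measures in random geometry}
The model for results of this kind is the theorem of Taylor and Wendel \cite{TW66}, which recovers local time as a Hausdorff measure of the zero set. The example closest to ours is a level set of the Brownian tree. Its exact gauge is $r\log\log(1/r)$, by work of Duquesne and Le Gall \cite{DLG06}; see also Duhalde \cite{Duh14}. Our gauge is the same function evaluated at $1/\log(1/r)$. The reason is that, after this change of scale, the loops along a geodesic form asymptotically the same Poisson process as the gaps in such a level set.

\subsection{Setup}
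Let $U\subsetneq\BC$ be a simply connected domain and let $\Gamma$ be a non-nested CLE$_4$ in $U$. For $\cL\in\Gamma$, the \emph{filled loop} $\hL$ is the union of $\cL$ and the region it surrounds. We write $\cL(z)$ for the loop surrounding $z$. The \emph{carpet} is the set of points of $\overline U$ surrounded by no loop. We identify a path with its range when convenient, and we set
\[
\off(A)=A\setminus\bigcup_{\cL\in\Gamma}\hL .
\]

Let $D$ be the conformally invariant metric on $\Gamma$, that is, a weak geodesic CLE$_4$ metric coupling in the sense of \cite{KKMT2}. The properties that we need are listed in Section~\ref{ss:metric}. The ball $\cB_t(\cL)$ is the closure of the union of the filled loops at distance at most $t$ from $\cL$. For a set $A$ we put $D(\cL,A)=\inf\{t:\cB_t(\cL)\cap A\ne\emptyset\}$. As in \cite{KKMT2}, the metric is normalized so that $D(\cL(z),\partial U)$ is exponential with mean one.

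A path in the carpet is \emph{admissible} if its points which lie on loops are dense in it. Its \emph{length} is the supremum of $\sum_jD(\cL_{j-1},\cL_j)$ over finite sequences of loops that it visits in order. A \emph{geodesic} from $\cL_1$ to $\cL_2$ is an admissible path between them of length $D(\cL_1,\cL_2)$.

For large $h$ and small $r$, let
\[
w(h)=\frac{\log\log h}{h},\qquad \varphi(r)=w(\log(1/r))=\frac{\log\log\log(1/r)}{\log(1/r)},\qquad \varphi(0)=0 .
\]
The Hausdorff measure $\Hphi(A)$ is the limit as $\delta\to0$ of the infimum of $\sum_i\varphi(\diam A_i)$ over countable covers of $A$ by sets of Euclidean diameter at most $\delta$. Since $\varphi(Kr)\sim\varphi(r)$ for every $K>0$, locally bi-Lipschitz homeomorphisms preserve $\Hphi$. In particular, $\Hphi$ is conformally invariant. We write $N_\varepsilon(A)$ for the least number of sets of diameter at most $\varepsilon$ that cover $A$.

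\subsection{Main results}

\begin{theorem}[Exact size of geodesics]\label{thm:size}
Almost surely, for all distinct $\cL_1,\cL_2\in\Gamma$ and every geodesic $P$ from $\cL_1$ to $\cL_2$,
\begin{equation}\label{eq:main}
\Hphi(\off(P))=2D(\cL_1,\cL_2)
\qquad\text{and}\qquad
\lim_{\varepsilon\to0}\frac{N_\varepsilon(\off(P))}{\log(1/\varepsilon)}=2D(\cL_1,\cL_2).
\end{equation}
\end{theorem}

The theorem applies to every sub-geodesic, so $\frac12\Hphi$ restricted to $\off(P)$ is the length measure of $P$. It also shows that $\off(P)$ has measure zero in the gauge $1/\log(1/r)$, and hence zero logarithmic capacity. Our second result compares geodesics with arbitrary paths.

\begin{theorem}[Formula for the metric]\label{thm:formula}
Almost surely, for all distinct $\cL_1,\cL_2\in\Gamma$,
\[
D(\cL_1,\cL_2)=\frac12\min_P\Hphi(\off(P)),
\]
where $P$ ranges over all continuous paths in $U$ from $\cL_1$ to $\cL_2$. Such a path which is simple and stays in the carpet attains the minimum if and only if it is a geodesic.
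\end{theorem}

We first prove the corresponding statement for the uniform exploration.

\begin{theorem}[Distance to the boundary]\label{thm:boundary}
Let $t_\cL$ be the time at which $\cL$ is discovered by a uniform exploration of a CLE$_4$ in $\BD$. Almost surely, for every loop $\cL$,
\[
t_\cL=\frac12\min_K\Hphi(\off(K)),
\]
where $K$ ranges over the connected subsets of $\overline\BD$ with $K\cap\hL\neq\emptyset$ and $\overline K\cap\partial\BD\ne\emptyset$. The minimum is attained by a path.
\end{theorem}

The proof of Theorem~\ref{thm:boundary} does not use \cite{KKMT1,KKMT2,KKMT3}. In particular, it gives a different proof of the result of \cite{KKMT3} that the uniform exploration is determined by the loops.

\subsection{Techniques}
For the upper bound, we run the uniform exploration backward from the root of $\cL(0)$ and record the loops on which this point falls. This is the backward harmonic measure flow used by Norris and Turner \cite{NT12} for Hastings--Levitov clusters; a genealogy of the loops of the uniform exploration also appears in \cite{KKMT3}. The recorded loops of harmonic measure at least $e^{-h}$ arrive as a Poisson process of rate $(2+o(1))h$. Makarov's distortion estimate converts harmonic measure into Euclidean size, and a covering argument in the style of \cite{TW66} gives the gauge.

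The lower bound has to hold for all paths and all covers at once. We speed up the uniform exploration by allowing it to cross any Euclidean gap of size $r$ after a delay slightly longer than $\varphi(r)/2$. We show that these shortcuts are unlikely ever to be the way in which $\cL(0)$ is found. The faster exploration therefore still needs nearly an exponential time of mean one. This gives a lower bound in law which matches the almost sure upper bound, and equality follows.

\subsection{Outline}
Section~\ref{s:prelim} collects the results that we use. Section~\ref{s:lower} proves the lower bound. Section~\ref{s:upper} constructs the optimal path and proves Theorem~\ref{thm:boundary}. Section~\ref{s:geodesics} passes to geodesics between loops and proves Theorems~\ref{thm:size} and~\ref{thm:formula}. The constant $2$ is computed in Appendix~\ref{s:bubble}.

\section{Preliminaries}\label{s:prelim}

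\subsection{Notation and conventions}
By conformal invariance, and because geodesics between loops are compact subsets of $U$ \cite{KKMT2}, we take $U=\BD$ from now on. We abbreviate
\[
\Lambda(A)=\tfrac12\Hphi(\off(A)).
\]
The constants $c,C>0$ may change from line to line, and may depend on the parameters called $\eta$ and $\rho$ below. We write $\sigma$ for the uniform probability measure on $\partial\BD$. The hyperbolic metric of $\BD$ is $2|dz|/(1-|z|^2)$.

For a simply connected domain $\Omega$ with $0\in\Omega\subset\BD$, let $G_\Omega$ be its Green's function with pole at $0$, extended by zero outside $\Omega$. If $X$ is the exit point from $\Omega$ of a Brownian motion started at $0$, then $G_\Omega(z)=\BE\log|X-z|-\log|z|$. Averaging over a circle gives
\begin{equation}\label{eq:jensen}
\int G_\Omega(e^{-a}\zeta)\,\sigma(d\zeta)=\BE\bigl[(a-\log(1/|X|))^+\bigr],\qquad a>0 .
\end{equation}

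\subsection{CLE$_4$ and its uniform exploration}\label{ss:explo}
We recall some facts from \cite{SW12}. The filled loops are disjoint compact subsets of $\BD$, and each fixed point is a.s.\ surrounded by a loop. The ensemble is \emph{locally finite}: only finitely many loops have diameter larger than a given positive number. For a simply connected domain $V\subset\BD$, the set
\[
V^\star=V\setminus\bigcup_{\cL\not\subset V}\hL
\]
is therefore open. If $V$ is deterministic, then given the loops not contained in $V$, the loops in each component of $V^\star$ form a CLE$_4$ in that component.

Let $\mu$ be the SLE$_4$ bubble measure in $\BH$ rooted at $0$, normalized so that the bubbles surrounding $i$ have mass one. Map it to $\BD$ with $i\mapsto0$ and rotate by a uniform angle. The resulting measure $M$ is M\"obius invariant \cite{WW13a}. Let $M_0$ be its restriction to the bubbles which do not surround $0$. For such a bubble $\ell$, let $f_\ell$ be the conformal map from $\BD$ onto the component of $\BD\setminus\ell$ containing $0$, with $f_\ell(0)=0$ and $f_\ell'(0)>0$. It extends continuously to $\overline\BD$.

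The uniform exploration toward $0$ is described as follows \cite{WW13a,WW17}. Let $(\ell_s)_{s>0}$ be a Poisson point process of intensity $ds\otimes M_0$. Independently, let $T$ be exponential with mean one, and let $\ell_T$ be an independent sample from $M-M_0$. Put
\[
\Phi^n_s=f_{\ell_{s_1}}\circ\dots\circ f_{\ell_{s_k}},
\]
where $s_1<\dots<s_k\le s$ are the times of the atoms of the point process with diameter at least $2^{-n}$. For each $s$, the maps $\Phi_s^n$ converge in probability, locally uniformly, to a conformal map $\Phi_s$. We write $C_s=\Phi_s(\BD)$, and $\Phi_{s-}$ for the map built from the atoms strictly before $s$. We call $t_\cL$ the \emph{label} of $\cL$. The following properties hold.
\begin{itemize}
\item[(U1)] For each bubble $\ell_s$ with $s\le T$, the map $\Phi_{s-}$ sends the inside of $\ell_s$ onto the inside of a loop $\cL_s\in\Gamma$ with label $s$. Moreover $\cL_T=\cL(0)$.
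\item[(U2)] On $\{T>s\}$, given the exploration up to time $s$, the loops contained in $C_s$ form a CLE$_4$ in $C_s$. Their labels exceed $s$, and all other filled loops are disjoint from $C_s$.
\item[(U3)] Every compact subset of $\BD$ is contained in $C_s$ for some $s\in(0,T)$.
\end{itemize}
The law of the labeled ensemble is conformally invariant.

Let $J_\ell\subset\partial\BD$ be the open arc that $f_\ell$ maps onto $\ell$ minus its root. Thus $\omega(\ell)=\sigma(J_\ell)$ is the harmonic measure of $\ell$ seen from $0$. Since $\ell$ is connected and touches $\partial\BD$, standard harmonic measure estimates give $\omega(\ell)\asymp\diam\ell$. Define the rotation invariant measure
\[
\hM(d\ell,dy)=\mathbf 1_{\{y\in J_\ell\}}\,M_0(d\ell)\,\sigma(dy).
\]
The next lemma is proved in Appendix~\ref{s:bubble}.

\begin{lemma}\label{lem:bubble}
We have $M_0[\diam\ell\ge a]\le C/a$. Moreover, as $a\to0$,
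\[
\hM[\omega(\ell)\ge a]\sim2\log(1/a)\qquad\text{and}\qquad \nu(a):=\hM[1-|f_\ell(y)|\ge a]\sim2\log(1/a).
\]
\end{lemma}

\subsection{The metric}\label{ss:metric}
The following properties are used only in Section~\ref{s:geodesics}. The first two are immediate from the axioms in \cite[Section~1.4]{KKMT2}.
\begin{itemize}
\item[(M1)] The balls $\cB_t(\cL)$ are compact, connected, and right-continuous in $t$ for the Hausdorff distance. We have $\cB_s(\cL)\cap\cB_t(\cL')\ne\emptyset$ if and only if $D(\cL,\cL')\le s+t$.
\item[(M2)] Let $V\subset\BD$ be a deterministic simply connected domain, possibly $\BD$ itself. Let $\mathcal F_V$ be generated by the loops $\cL\not\subset V$ and their balls $\cB_t(\cL)$ for $t\le D(\cL,\partial V^\star)$. Given $\mathcal F_V$, the loops in each component $W$ of $V^\star$, labeled by $D(\cdot,\partial W)$, form a CLE$_4$ in $W$ with its uniform exploration.
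\item[(M3)] Any two loops $\cL_1,\cL_2$ are joined by a geodesic. Every such geodesic avoids $\partial\BD$, and the distances from $\cL_1$ to the loops it visits are dense in $[0,D(\cL_1,\cL_2)]$ \cite[Section~1.4]{KKMT2}. Any two such geodesics visit the same loops \cite[Section~1.4]{KKMT3}.
\end{itemize}

\begin{remark}
We use no quantitative estimate from \cite{KKMT2}. In particular, we avoid the rate $1/r$ stated in its Section~3 for the distance across an $r\times1$ rectangle, since a comparison with the law of the extremal distance in \cite{ALS22} suggests the order $r^{-1/2}$ instead. As far as we can see, the arguments of \cite{KKMT2} need only the weaker fact that this distance exceeds a fixed constant with probability exponentially small in $r$.
\end{remark}

\subsection{Distortion at a typical boundary point}
Fix $\eta\in(0,1/100)$. For a conformal map $F$ on $\BD$ and $h\ge0$, let $\Bad(F,h)$ be the set of $\zeta\in\partial\BD$ such that
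\[
\Bigl|\log\frac{|F'(u\zeta)|}{|F'(0)|}\Bigr|>\eta\max\Bigl\{h,\log\frac1{1-u}\Bigr\}\quad\text{for some }u\in[0,1).
\]

\begin{lemma}\label{lem:makarov}
We have $\sigma(\Bad(F,h))\le Ce^{-ch}$, where $c$ and $C$ depend only on $\eta$.
\end{lemma}

\begin{proof}
We may assume that $h\ge12/\eta$. The function $g=\log(F'/F'(0))$ satisfies $(1-|z|^2)|g'(z)|\le6$. Makarov's inequality \cite[Theorem~8.9]{Pom92} gives
\[
\int|g(u\zeta)|^{2k}\sigma(d\zeta)\le k!\Bigl(36\log\frac1{1-u^2}\Bigr)^k,\qquad k\ge0 .
\]
For $u_n=1-e^{-n}$, it follows that $\int\exp(|g(u_n\zeta)|^2/(72n))\,\sigma(d\zeta)\le2$. Hence $|g(u_n\zeta)|>\frac\eta2(h\vee n)$ on a set of measure at most $2\exp(-\eta^2(h\vee n)/288)$. Sum over $n\geq1$, and note that $g$ varies by at most $6\le\eta h/2$ between $u_n\zeta$ and $u_{n+1}\zeta$.
\end{proof}

\section{A lower bound for all connecting sets}\label{s:lower}

A \emph{$\delta$-chain} is a finite sequence $\partial\BD=\cL^0,\cL^1,\dots,\cL^m=\cL(0)$, where $\cL^1,\dots,\cL^m$ are distinct loops and $\dist(\cL^{i-1},\cL^i)\le\delta$ for all $i$. Its \emph{cost} is $\sum_i\varphi(\dist(\cL^{i-1},\cL^i))$. Let $d_\delta$ be the infimum of the costs of $\delta$-chains, and let $d_0$ be the increasing limit of $d_\delta$ as $\delta\downarrow0$. The aim of this section is the following result.

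\begin{proposition}\label{prop:lower}
For every $t>0$, we have $\BP[d_0<2t]\le1-e^{-t}$.
\end{proposition}

The link with Hausdorff measure is deterministic.

\begin{lemma}\label{lem:chain}
If $K\subset\overline\BD$ is connected, $K\cap\hL(0)\ne\emptyset$ and $\overline K\cap\partial\BD\neq\emptyset$, then $d_0\le\Hphi(\off(K))$.
\end{lemma}

\begin{proof}
Treat $\BC\setminus\BD$ as one more filled loop, so that the filled loops are dense in $\BC$. Fix $\delta,\varepsilon>0$. Cover $\off(K)$ by open sets $O_i$ of diameter less than $\delta$ with $\sum_i\varphi(\diam O_i)\le\Hphi(\off(K))+\varepsilon$. Cover the $j$-th filled loop by its open $\varepsilon_j$-neighborhood, where $\varepsilon_j<\delta$ and $\sum_j\varphi(\varepsilon_j)\le\varepsilon$.

These open sets cover the connected set $K\cup\hL(0)\cup(\BC\setminus\BD)$. Hence some finite sequence of distinct members of the cover, in which consecutive members intersect, leads from the neighborhood of $\BC\setminus\BD$ to that of $\hL(0)$. For each of these intersections, choose a filled loop which meets it. Two loops that meet $O_i$ are joined by one step of cost at most $\varphi(\diam O_i)$. Two loops that meet the neighborhood of the $j$-th loop are joined through that loop at cost at most $2\varphi(\varepsilon_j)$. After erasing repetitions, we obtain a $\delta$-chain of cost at most $\Hphi(\off(K))+3\varepsilon$.
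\end{proof}

\subsection{Loops that come close to the boundary}
For an arc $I\subset\partial\BD$ of length $|I|$, let
\[
R(I,m)=\{u\zeta:\zeta\in I,\ 1-e^{-m}|I|\le u<1\}.
\]
The next proof adapts the martingale argument of Schramm and Zhou \cite{SZ10}.

\begin{lemma}\label{lem:box}
There are absolute constants $m_0,C$ such that $\BP[\cL(0)\cap R(I,m)\ne\emptyset]\le C|I|/m$ for all arcs $I$ and all $m\ge m_0$.
\end{lemma}

\begin{proof}
\step{1}{Reduction to SLE$_4$}
After cutting $I$ into a bounded number of pieces, we may assume that $|I|$ is small. Map $\BD$ to $\BH$, sending $0$ to $i$ and the midpoint of $I$ to $1$. Then $R(I,m)$ is mapped into $R=[1-\delta,1+\delta]\times[0,e^{-m}\delta]$, where $\delta=C|I|\le1/4$.

Take an independent one-sided restriction curve of exponent $1/4$ from $0$ to $\infty$, and attach to it all the loops that it meets. By \cite[Theorem~1]{WW13b}, the right boundary $\gamma$ of the resulting set is a chordal SLE$_4$. With some probability $p>0$, the restriction curve passes to the right of $i$. In that case no point of $\cL(i)$ lies strictly to the right of $\gamma$. If moreover $\cL(i)$ has a point in $R$, then $\gamma$ meets the vertical segment below that point. Hence $p\,\BP[\cL(i)\cap R\ne\emptyset]\le\BP[\gamma\cap R\neq\emptyset]$.

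\step{2}{The martingale}
Let $g_t$ and $W_t$ be the Loewner maps and the driving function of $\gamma$. Put $a=1-\delta$ and $b=1+2\delta$. By It\^o's formula,
\[
Z_t=\log\frac{g_t(b)-W_t}{g_t(a)-W_t}
\]
is a positive local martingale, and $Z_0\le4\delta$.

Suppose that $\gamma$ first hits $R$ at time $\tau$, at the point $x+iy$. The segment $[x,x+iy]$ separates the union of $(0,a)$ and the right side of $\gamma[0,\tau]$ from $(b,\infty)$. Every curve in $\BH\setminus\gamma[0,\tau]$ joining these two boundary arcs therefore crosses the half-annulus with center $x$ and radii $y$ and $\delta$. So their extremal distance is at least $m/\pi$. On the other hand, the extremal distance in $\BH$ between $(0,\alpha)$ and $(\beta,\infty)$ is at most $\pi^{-1}\log(16\beta/\alpha)$ \cite[Chapter~4]{Ahl73}. Thus $Z_\tau\ge m-\log16$, and optional stopping completes the proof.
\end{proof}

\begin{lemma}\label{lem:hit}
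There are absolute constants $m_1,C$ such that the following holds for $m\ge m_1$. Let $S\subset S'$ be relatively closed subsets of $\BD$. Suppose that $0\notin S'$ and that $S'$ contains the hyperbolic $m$-neighborhood of $S$. Then
\[
\BP[\cL(0)\cap S\ne\emptyset]\le\frac Cm\,\BP[\text{Brownian motion from $0$ hits $S'$ before $\partial\BD$}].
\]
\end{lemma}

\begin{proof}
For $z\in S$, let $z'\in[0,z]$ be at hyperbolic distance $m-1$ from $z$. Then $1-|z|\le2e^{1-m}(1-|z'|)$, and the hyperbolic unit ball around $z'$ lies in $S'$. Let $I_z$ be the arc with center $z/|z|$ and length $1-|z'|$. By the Vitali covering lemma, there are disjoint arcs $I_{z_j}$ such that each $I_z$ is contained in some $5I_{z_j}$ with $|I_z|\le2|I_{z_j}|$. Hence $S\subset\bigcup_jR(5I_{z_j},m-1)$, and Lemma~\ref{lem:box} bounds the left-hand side by $Cm^{-1}\sum_j|I_{z_j}|$.

With probability at least $c|I_{z_j}|$, Brownian motion hits the unit ball around $z_j'$ and then leaves $\BD$ through $I_{z_j}$. These events are disjoint, and on each of them it hits $S'$.
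\end{proof}

The next estimate is uniform over domains with arbitrarily rough boundary.

\begin{lemma}\label{lem:cut}
Fix $\rho>0$. The following holds for all $h$ larger than a constant depending on $\eta$ and $\rho$. Let $0\in\Omega'\subset\Omega\subset\BD$ be simply connected domains with $\rho\BD\subset\Omega$. Let $\psi\colon\BD\to\Omega$ be conformal with $\psi(0)=0$, and put $g=e^{-(1-3\eta)h}$. Then, for a CLE$_4$ in $\Omega'$,
\[
\BP[\dist(\cL(0),\partial\Omega)\le e^{-h}]\le\frac Ch\Bigl(e^{-ch}+\frac1g\int G_{\Omega'}\bigl(\psi(e^{-3g}\zeta)\bigr)\,\sigma(d\zeta)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be the sets of points of $\Omega'$ within distance $e^{-h}$ and $e^{-(1-\eta)h}$ of $\partial\Omega$, respectively. By Koebe's theorem, the hyperbolic metric of $\Omega'$ is at least $|dz|/(2\dist(z,\partial\Omega))$. So Lemma~\ref{lem:hit} applies in $\Omega'$ with $m=\eta h/2$. It remains to bound the probability that Brownian motion hits $S'$ before leaving $\Omega'$. We pull this Brownian motion back to $\BD$ by $\psi$ and distinguish two cases.

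\step{1}{It hits $\psi^{-1}(S')$ inside $\{|z|\le e^{-g}\}$}
Consider a dyadic Whitney box of $\BD$ which meets both of these sets. Each point $z$ of the box satisfies $1-|z|\ge g/4\ge e^{-h}$ and, by the distortion theorem, $\dist(\psi(z),\partial\Omega)\le Ce^{-(1-\eta)h}$. If $z/|z|$ were not in $\Bad(\psi,h)$, we would also have
\[
\dist(\psi(z),\partial\Omega)\ge\tfrac14(1-|z|)|\psi'(z)|\ge\tfrac{\rho}{16}e^{-(1-2\eta)h},
\]
which is impossible for large $h$. So the radial projection of the box lies in $\Bad(\psi,h)$. Brownian motion hits a box with probability at most a constant times the length of its projection, and the boxes in question belong to at most $Ch$ generations. By Lemma~\ref{lem:makarov}, this case has probability at most $Che^{-ch}$, which is enough after decreasing $c$.

\step{2}{It reaches $\{|z|=e^{-g}\}$ before leaving $\psi^{-1}(\Omega')$}
From that circle, it reaches $\partial\BD$ before $\{|z|=e^{-2g}\}$ with probability $1/2$. If it does, its exit point $X$ from $\psi^{-1}(\Omega')$ satisfies $\log(1/|X|)\le2g$. This case therefore has probability at most $\frac2g\BE[(3g-\log(1/|X|))^+]$, and we conclude by \eqref{eq:jensen}.
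\end{proof}

\subsection{Decay of the Green's function}

\begin{lemma}\label{lem:green}
If $z\in\BD$ and $G_\BD(z)\le a$, then $\BE[G_{C_s}(z)]\le e^{-s\nu(a)}G_\BD(z)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $M_0^n$, $\hM^n$ and $\nu^n$ be defined using only the bubbles of diameter at least $2^{-n}$. Suppose that $b=G_\BD(z')\le a$. By rotation invariance and \eqref{eq:jensen},
\[
\int\bigl(b-G_{f_\ell(\BD)}(z')\bigr)M^n_0(d\ell)=\int\min\{b,\log(1/|f_\ell(y)|)\}\,\hM^n(d\ell,dy)\ge b\,\nu^n(a).
\]
The process $G^n_s=G_{\Phi^n_s(\BD)}(z)$ is non-increasing and jumps at a finite rate. As long as it is positive, it equals $G_\BD((\Phi^n_s)^{-1}(z))$. The display shows that its drift is at most $-\nu^n(a)G_s^n$, so $\BE[G^n_s]\le e^{-s\nu^n(a)}G_\BD(z)$. On $\{z\in C_s\}$, we have $G^n_s\to G_{C_s}(z)$ in probability. Fatou's lemma gives the result.
\end{proof}

\subsection{An exploration with shortcuts}

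\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $t,\rho>0$ and large integers $k_0\le k_1$. Set
\[
H_k=(1+\eta)^k,\qquad \tau_k=(1+4\eta)\frac{\log k}{2H_k}.
\]

\step{1}{The exploration}
We define a decreasing family $(\Omega_u)_{0\le u\le t}$ of simply connected domains containing $0$, with $\Omega_0=\BD$. When $\cL(0)$ is discovered, we say that the exploration \emph{dies}, and we set $\Omega_u=\emptyset$ and $G_{\Omega_u}=0$ from then on.

For every $k\in[k_0,k_1]$ and every $s\in H_k^{-1}\BZ_{\ge0}$ with $s+\tau_k\le t$, we perform the \emph{cut} $(s,k)$ at time $s+\tau_k$, as follows. Let $\Omega'$ be the current domain. If $\dist(\hL(0),\partial\Omega_s)\le e^{-H_k}$, the exploration dies. Otherwise, let $V$ be the component containing $0$ of
\[
\{z\in\Omega':\dist(z,\partial\Omega_s)>e^{-H_k}\},
\]
which is simply connected, and replace $\Omega'$ by the component of $V^\star$ containing $0$. Simultaneous cuts are performed in a fixed order, and $\Omega_u$ denotes the domain after all cuts at time $u$.

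The times $s$ and $s+\tau_k$ form a finite deterministic set. Between two consecutive such times, we run a uniform exploration of the CLE$_4$ in the current domain toward $0$. Its labels are sampled from their conditional law given those loops.

By (U2) and the Markov property of CLE$_4$, the following holds at every stage. Given the past of the exploration, the loops in the current domain form a CLE$_4$ there, and all other filled loops are disjoint from that domain.

\step{2}{A cheap chain kills the exploration}
Consider a chain in which each step has length $r\in(e^{-H_{k+1}},e^{-H_k}]$ for some $k\in[k_0,k_1]$. Suppose that $\cL^{i-1}$ is disjoint from $\Omega_u$, and let $k$ be the index of the $i$-th step. Let $s$ be the first multiple of $1/H_k$ with $s\ge u$. After the cut $(s,k)$, the loop $\cL^i$ is not contained in the current domain, so it is disjoint from it. The $i$-th step thus takes time at most $\tau_k+1/H_k$. Since $\log\log H_k\sim\log k$, for large $k_0$ we have
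\[
\tau_k+1/H_k\le\tfrac12(1+6\eta)\,w(H_{k+1})\le\tfrac12(1+6\eta)\,\varphi(r).
\]
Hence, if the chain has cost less than $2t/(1+6\eta)$, the exploration dies by time $t$.

\step{3}{Cuts rarely kill the exploration}
Fix a cut $(s,k)$ and put $g=e^{-(1-3\eta)H_k}$. Let $\Omega'$ be the domain just before the cut, and condition on the past at time $s$. Let $z$ be a point with $G_{\Omega_s}(z)=3g$. Between time $s$ and the cut, uniform explorations run for a total time $\tau_k$, and other cuts can only decrease the Green's function. Applying Lemma~\ref{lem:green} to each of these explorations, we find that the conditional expectation of $G_{\Omega'}(z)$ is at most $3g\,e^{-\tau_k\nu(3g)}$. By Lemma~\ref{lem:bubble}, for large $k$,
\[
\tau_k\nu(3g)=(1+4\eta)(1-3\eta)(1+o(1))\log k\ge(1+\eta/2)\log k .
\]
Now apply Lemma~\ref{lem:cut} with $\Omega=\Omega_s$ and $h=H_k$. The probability that $\rho\BD\subset\Omega_s$ and the exploration dies at the cut $(s,k)$ is at most
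\[
\frac C{H_k}\bigl(e^{-cH_k}+k^{-1-\eta/2}\bigr).
\]
There are at most $tH_k+1$ cuts of index $k$. Moreover, $\hL(0)\subset\Omega_s$ as long as the exploration is alive. So the probability of dying at some cut is at most
\[
\BP[\dist(0,\cL(0))<\rho]+C(t+1)k_0^{-\eta/2},
\]
uniformly in $k_1$.

\step{4}{Conclusion of the proof}
During the uniform explorations, death occurs at rate one. The probability of dying in this way by time $t$ is at most $1-e^{-t}$. Every chain is finite, so we may let $k_1\to\infty$ in Steps~2 and~3. With $\delta=e^{-H_{k_0}}$, we obtain
\[
\BP\Bigl[d_\delta<\frac{2t}{1+6\eta}\Bigr]\le1-e^{-t}+\BP[\dist(0,\cL(0))<\rho]+C(t+1)k_0^{-\eta/2}.
\]
The same bound holds for $d_0\ge d_\delta$. Let $k_0\to\infty$, then $\rho\to0$, and then $\eta\to0$.
\end{proof}

\section{The ancestral path}\label{s:upper}

We use the notation of Section~\ref{ss:explo}. The objects in the next proposition are constructed as measurable functions of the exploration.

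\begin{proposition}\label{prop:upper}
Almost surely, there are a dense set $\cA\subset(0,T)$ of atom times and a c\`adl\`ag function $x\colon[0,T]\to\overline\BD$ with the following properties.
\begin{itemize}
\item[(i)] We have $x_0\in\partial\BD$ and $x_T\in\cL(0)$. The function $x$ is continuous at every time outside $\cA$, and $x_{s-},x_s\in\cL_s$ for $s\in\cA$.
\item[(ii)] For all $0\le a<b\le T$, we have $N_\varepsilon(x([a,b]))\sim2(b-a)\log(1/\varepsilon)$ as $\varepsilon\to0$.
\item[(iii)] For all $0\le a<b\le T$, we have $\Hphi(x([a,b]))\le2(b-a)$.
\end{itemize}
\end{proposition}

\begin{proof}
We condition on $T=t$. The root $\xi$ of $\ell_T$ is uniform on $\partial\BD$ and independent of $(\ell_s)_{s<t}$. We write $\zeta_s$ for the root of $\ell_s$.

\step{1}{The backward flow with a cutoff}
Define $\bar f_\ell\colon\partial\BD\to\partial\BD$ to be $f_\ell$ outside $J_\ell$, and to be the root of $\ell$ on $J_\ell$. Keep only the atoms of diameter at least $2^{-n}$. Let $Y^n$ be the step function with $Y^n_t=\xi$ and $Y^n_{s-}=\bar f_{\ell_s}(Y^n_s)$ at these atoms. Let $\cA^n$ be the set of their times $s$ for which $Y^n_s\in J_{\ell_s}$, and put $v_s^n=f_{\ell_s}(Y^n_s)$.

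The point $\Phi^n_s(Y^n_s)$ does not move at times outside $\cA^n$. Hence, for $u\in[0,t]$,
\begin{equation}\label{eq:sum}
\Phi^n_u(Y^n_u)=Y^n_0+\sum_{s\in\cA^n,\ s\le u}\Delta^n_s,\qquad\text{where }\Delta^n_s=\Phi^n_{s-}(v^n_s)-\Phi^n_{s-}(\zeta_s).
\end{equation}
The variable $Y^n_s$ depends only on $\xi$ and the atoms after time $s$, and it is uniform by rotation invariance. Revealing the atoms backward in time shows that the rotated bubbles $\ell_s/Y^n_s$ again form a Poisson point process with the same intensity.

\step{2}{Removing the cutoff in the flow}
Lift $\bar f_\ell$ to a continuous non-decreasing map $\theta\mapsto\theta+b_\ell(\theta)$, with $b_\ell$ periodic. We choose the lift for which $b_\ell$ agrees outside $J_\ell$ with the imaginary part of the branch of $\log(f_\ell(z)/z)$ that is real at $0$.

Suppose that $\delta=\diam\ell$ is small. On $\partial\BD$, the real part of this logarithm vanishes outside $J_\ell$ and is $O(\delta)$ on $J_\ell$. Since $\sigma(J_\ell)=O(\delta)$, the real part has $L^2$ norm $O(\delta^{3/2})$. By Parseval's identity, so does the imaginary part. On $J_\ell$, the latter differs from $b_\ell$ by $O(\delta)$. Therefore $\int_0^{2\pi}|b_\ell|\le C\delta^{3/2}$.

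Compare the lifts of $Y^n$ and $Y^{n+1}$ that agree at time $t$. An atom used by both does not change the expected distance between them. Indeed, the lifted map is monotone, and its increment over a fixed interval, averaged over rotations of the bubble, is the length of that interval. An atom used only by $Y^{n+1}$ increases the expected distance by at most $C2^{-3n/2}$, and such atoms arrive at rate at most $C2^n$. Hence, for large $n$,
\[
\BE|Y^{n+1}_s-Y^n_s|\le Ct2^{-n/2}.
\]
So $Y^n_s$ converges a.s.\ to a limit $Y_s$ for each fixed $s$. By the Mecke formula, the same holds at all atom times, and $Y_s$ is never an endpoint of $J_{\ell_s}$.

We call an atom time $s$ an \emph{ancestor} if $Y_s\in J_{\ell_s}$, and we let $\cA$ be the set of ancestors. For each atom, $\mathbf 1_{\{s\in\cA^n\}}\to\mathbf 1_{\{s\in\cA\}}$. Put $v_s=f_{\ell_s}(Y_s)$ and $h_s=\log(1/\omega(\ell_s))$. Passing to the limit in the last assertion of Step~1, we find that
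\begin{equation}\label{eq:ppp}
\begin{gathered}
(s,h_s,|v_s|)_{s\in\cA}\text{ is a Poisson point process, whose intensity is the image}\\
\text{of $ds\otimes\hM$ under }(s,\ell,y)\mapsto\bigl(s,\log(1/\omega(\ell)),|f_\ell(y)|\bigr).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:bubble}, ancestors with $h_s\le h$ arrive at a rate $m(h)\sim2h$. In particular, $\cA$ is dense.

The map $\Phi_{s-}$ sends $\ell_s\setminus\{\zeta_s\}$ injectively and continuously into the Jordan curve $\cL_s$, so it has a limit as $\zeta_s$ is approached along one end of $\ell_s$. By Lindel\"of's theorem, the radial limit $\Phi_{s-}(\zeta_s)$ exists and lies on $\cL_s$. In the same way, $\Phi_t(\xi)\in\cL(0)$. For $s\in\cA$, we set $\Delta_s=\Phi_{s-}(v_s)-\Phi_{s-}(\zeta_s)$.

\step{3}{The size of the jumps}
This step applies to each finite $n$ and to the limit, with the same constants, so we omit $n$. Call an ancestor $s$ \emph{bad} if $\zeta_s$ or $v_s/|v_s|$ lies in $\Bad(\Phi_{s-},h_s)$, and \emph{good} otherwise. Since $Y_s$ is uniform and independent of the atoms up to time $s$, the Mecke formula gives, for $\Theta\ge0$,
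\[
\BE\sum_{s\in\cA}\Theta(\Phi_{s-},\ell_s,Y_s)\le\int_0^t\BE\int\Theta(\Phi_s,\ell,y)\,\hM(d\ell,dy)\,ds .
\]
The rotation invariance of $\hM$ and Lemma~\ref{lem:makarov} now yield
\begin{equation}\label{eq:tail}
\BE\sum_{s\in\cA,\ h_s\ge h}\bigl(\mathbf 1_{\{s\text{ is bad}\}}+e^{-\eta h_s}\bigr)\le Cte^{-ch},\qquad h\ge0 .
\end{equation}

Let $s$ be good, and write $F=\Phi_{s-}$ and $\omega=e^{-h_s}$. We have $|F'(0)|\le1$ and $|v_s-\zeta_s|\le C\omega$. Integrating $|F'|$ along the two radii shows that $F(\zeta_s)$ is within $C\omega^{1-\eta}$ of $F((1-\omega)\zeta_s)$, and that $F(v_s)$ is within $C\omega^{1-\eta}$ of $F((1-\omega)v_s/|v_s|)$. The two points of modulus $1-\omega$ are at bounded hyperbolic distance. By the distortion theorem,
\begin{equation}\label{eq:jumpupper}
|\Delta_s|\le Ce^{-(1-\eta)h_s}.
\end{equation}
In the other direction, Koebe's theorem and the bound $1-|v_s|\le C\omega$ give
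\begin{equation}\label{eq:jumplower}
\dist\bigl(F(v_s),\partial F(\BD)\bigr)\ge c\,|F'(0)|\,(1-|v_s|)^{1+\eta}.
\end{equation}

\step{4}{Proof of (i)}
For each atom, we claim that $\Delta^n_s\mathbf 1_{\{s\in\cA^n\}}\to\Delta_s\mathbf 1_{\{s\in\cA\}}$ in probability. For the term involving $v_s$, this holds because $v^n_s\to v_s\in\BD$ when $s\in\cA$. The root $\zeta_s$ is uniform and independent of the earlier atoms. So Lemma~\ref{lem:makarov} shows that, uniformly in $n\le\infty$,
\[
|\Phi^n_{s-}(\zeta_s)-\Phi^n_{s-}((1-e^{-h})\zeta_s)|\le Ce^{-h/2}
\]
outside an event of probability at most $Ce^{-ch}$. Locally uniform convergence then gives $\Phi^n_{s-}(\zeta_s)\to\Phi_{s-}(\zeta_s)$ in probability, which proves the claim. Similarly, $\Phi^n_t(\xi)\to\Phi_t(\xi)$.

Every jump has size at most $2$. By \eqref{eq:tail} and \eqref{eq:jumpupper}, the expected total size of the jumps with $h_s\ge h$ is at most $Cte^{-ch}$, uniformly in $n$. We may therefore define
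\[
x_u=Y_0+\sum_{s\in\cA,\ s\le u}\Delta_s,
\]
where the sum converges absolutely, and pass to the limit in \eqref{eq:sum}, uniformly in $u$. This gives $x_t=\Phi_t(\xi)$, as well as $x_s=\Phi_{s-}(v_s)$ and $x_{s-}=\Phi_{s-}(\zeta_s)$ for $s\in\cA$. Property (i) follows.

\step{5}{Proof of (ii)}
By monotonicity in the interval, it suffices to prove (ii) and (iii) for fixed $a<b$. By \eqref{eq:tail}, a.s.\ there are finitely many bad ancestors and $\sum_{s\in\cA}e^{-\eta h_s}<\infty$. Summing \eqref{eq:jumpupper}, we get the following a.s., for all large $h$ and all intervals $I\subset[0,t]$:
\begin{equation}\label{eq:gap}
\begin{gathered}
\text{if $I$ contains no ancestor with $h_s\le h$, except possibly its left endpoint,}\\
\text{then }\diam x(I)\le e^{-(1-3\eta)h}.
\end{gathered}
\end{equation}
By \eqref{eq:ppp} and the law of large numbers, $[a,b]$ contains $(2+o(1))(b-a)h$ ancestors with $h_s\le h$. Cutting $[a,b]$ at these times gives the upper bound in (ii), up to the factor $(1-3\eta)^{-1}$.

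By the estimate for $\nu$ in Lemma~\ref{lem:bubble}, the interval $[a,b]$ also contains $(2+o(1))(b-a)h$ good ancestors with $1-|v_s|\ge e^{-h}$. If $s'<s$ are two of them, then $x_{s'}\in\cL_{s'}$ lies outside $\Phi_{s-}(\BD)$. So \eqref{eq:jumplower} gives $|x_s-x_{s'}|\ge c\,\Phi_t'(0)e^{-(1+\eta)h}$. This is the lower bound in (ii), up to the factor $(1+\eta)^{-1}$. Since $x$ does not depend on $\eta$, we may let $\eta\to0$.

\step{6}{Proof of (iii)}
Fix $\theta\in(0,1)$, and set $H_j=(j!)^3$ and $\lambda_j=\theta w(H_j)/2$. Since $\log\log H_j\sim\log j$, we have
\[
\lambda_j\,m(H_j)=(\theta+o(1))\log j,\qquad \lambda_j\,m(H_{j-1})=O(j^{-3}\log j).
\]
Let $N$ be large. Call a time $u$ \emph{free} if, for some $j\in[N,2N]$, the interval $[u,u+\lambda_j]$ contains no ancestor with $h_s\le H_j$. The ancestors with $h_s\in(H_{j-1},H_j]$ form independent Poisson processes for different $j$. Hence
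\[
\BP[u\text{ is not free}]\le\prod_{j=N}^{2N}\bigl(1-e^{-\lambda_jm(H_j)}\bigr)+\sum_{j=N}^{2N}\lambda_j\,m(H_{j-1})\le\frac1N .
\]

Put $H=H_{2N}$. We cover $[a,b]$ from left to right, moving along the grid $a+H^{-1}\BZ$. At a free point $u$, we use the corresponding interval $[u,u+\lambda_j]$ and move to the last grid point in it. At a point $u$ which is not free, we cut $[u,u+1/H)$ at the ancestors with $h_s\le H$, use all the pieces, and move to $u+1/H$. The images under $x$ of these intervals, intersected with $[0,t]$, cover $x([a,b])$. By \eqref{eq:gap}, their diameters tend to zero as $N\to\infty$.

Since $\lambda_N\to0$ and $H\lambda_{2N}\to\infty$, the intervals of the first kind have total length at most $b-a+o(1)$. By \eqref{eq:gap}, one of length $\lambda_j$ contributes to the Hausdorff sum at most
\[
\varphi\bigl(e^{-(1-3\eta)H_j}\bigr)\le\frac{w(H_j)}{1-3\eta}=\frac{2\lambda_j}{\theta(1-3\eta)}.
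\]
Each interval of the second kind contributes at most $2w(H)$. The number of ancestors with $h_s\le H$ in a grid cell is Poisson with mean at most $3$. By the Cauchy--Schwarz inequality, the expected number of intervals of the second kind is at most $C(tH+1)N^{-1/2}$. Since $Hw(H)=O(\log N)$, their total contribution tends to zero a.s.\ as $N\to\infty$ along powers of two. Thus $\Hphi(x([a,b]))\le2(b-a)/(\theta(1-3\eta))$. Finally, let $\theta\to1$ and $\eta\to0$.
\end{proof}

For each $s\in\cA$, join $x_{s-}$ to $x_s$ by an arc of $\cL_s$. The diameters of these arcs tend to zero by local finiteness, so we obtain a continuous path $Q$ from $\partial\BD$ to $\cL(0)$. We call it the \emph{ancestral path}, and we call the loops $\cL_s$ with $s\in\cA$ the \emph{ancestral loops} of $\cL(0)$. Since $\cA$ is dense, $Q$ stays in the carpet and is admissible.

Let $Q_{a,b}$ be the part of $Q$ corresponding to the times in $[a,b]$, including the arcs inserted at those times. Then
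\begin{equation}\label{eq:Qab}
\off(Q_{a,b})=\off(x([a,b]))\qquad\text{and}\qquad\Lambda(Q_{a,b})\le b-a .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
By Lemma~\ref{lem:chain} and \eqref{eq:Qab}, we have a.s.
\[
d_0\le\inf_K\Hphi(\off(K))\le\Hphi(\off(Q))\le2T .
\]
Proposition~\ref{prop:lower} gives $\BE[d_0]\ge2=\BE[2T]$. So all three inequalities are a.s.\ equalities, which is the theorem for $\cL(0)$. By conformal invariance, it holds for $\cL(z)$ for every rational $z$, and hence for every loop.
\end{proof}

We record one consequence. For $a>0$, the path $Q_{a,T}$ does not touch $\partial\BD$, since $\Lambda(Q_{a,T})<T$.

\section{Geodesics between loops}\label{s:geodesics}

We now transfer the previous results to the metric $D$. Let $\cV$ be the countable family of simply connected domains with closure in $\BD$ whose boundary is a finite union of segments with rational endpoints. By (M2) and conformal invariance, a.s.\ Theorem~\ref{thm:boundary} and (U3) hold in every component $W$ of $V^\star$, for all $V\in\cV\cup\{\BD\}$, with the labels $D(\cdot,\partial W)$. Each rational point $y\in W$ gives an ancestral path of $\cL(y)$ in $W$. Its parts $Q_{a,b}$ with $a>0$ are compact in $W$, so Proposition~\ref{prop:upper}(ii) and \eqref{eq:Qab} hold for them.

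\subsection{Every path has measure at least the distance}

\begin{proposition}\label{prop:allpaths}
Almost surely, $\Lambda(P)\ge D(\cL,\cL')$ for all loops $\cL,\cL'$ and all paths $P$ in $\BD$ from $\hL$ to $\hL'$.
\end{proposition}

\begin{proof}
\step{1}{Leaving a ball}
By (M1), a ball contains every filled loop that it meets. Since balls are connected, for $V\in\cV$ we have
\begin{equation}\label{eq:ballinW}
\cB_s(\cL)\subset V\quad\Longrightarrow\quad\cB_s(\cL)\text{ lies in a component $W$ of $V^\star$, and }D(\cL,\partial W)\ge s .
\end{equation}
In this situation, let $P$ be a path from $\hL$ that leaves $V$. Applying Theorem~\ref{thm:boundary} in $W$ to the part of $P$ before it leaves $W$ gives $\Lambda(P\cap V)\ge s$.

\step{2}{Two balls that do not surround each other}
We claim that
\begin{equation}\label{eq:local}
\Lambda(P)\ge\min\{D(\cL,\cL'),D(\cL,\partial\BD),D(\cL',\partial\BD)\}.
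\end{equation}
Let $m>0$ be smaller than the right-hand side. For $s\in[0,m]$, the balls $\cB_s(\cL)$ and $\cB_{m-s}(\cL')$ are disjoint continua in $\BD$. Let $S$ be the set of $s$ for which the first ball separates $\cL'$ from $\infty$. Let $S'$ be the set of $s$ for which the second ball separates $\cL$ from $\infty$.

Both sets are closed, by the monotonicity and right-continuity of balls. They are disjoint, because two disjoint continua cannot each separate the other from $\infty$. Also $0\notin S$ and $m\notin S'$. Since $[0,m]$ is connected, some $s$ belongs to neither set.

For this $s$, the two balls remain disjoint when their holes are filled. They are therefore contained in disjoint Jordan domains $V,V'\in\cV$. By Step~1, $\Lambda(P)\ge\Lambda(P\cap V)+\Lambda(P\cap V')\ge m$. This proves \eqref{eq:local}.

\step{3}{Conclusion of the proof}
We may assume that $\Lambda(P)<\infty$. We may also assume that $P$ is simple, since its range contains a simple path with the same endpoints. By (U2) and (U3), there is $\tau>0$ such that every filled loop meeting $P$ is at $D$-distance more than $\tau$ from $\partial\BD$.

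A nondegenerate arc has infinite $\Hphi$-measure, so the times at which $P$ lies in a filled loop are dense. Since $\Lambda$ is a finite measure without atoms on $P$, we can cut $P$ at finitely many such times into pieces of measure less than $\tau$. By \eqref{eq:local}, the measure of each piece is at least the distance between the loops at its ends. The triangle inequality completes the proof.
\end{proof}

\subsection{Geodesics are locally ancestral paths}
For two loops $\cL,\cL'$, let
\[
\cG(\cL,\cL')=\{\cL''\in\Gamma:D(\cL,\cL'')+D(\cL'',\cL')=D(\cL,\cL')\}.
\]
Every loop visited by a geodesic from $\cL$ to $\cL'$ belongs to this set. Conversely, concatenating two geodesics and an arc of $\cL''$ shows that each $\cL''$ in this set is visited by some geodesic. By (M3), every geodesic $P$ from $\cL$ to $\cL'$ visits exactly the loops of $\cG(\cL,\cL')$. Admissibility and local finiteness then give
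\[
\off(P)=E(\cL,\cL'):=\off\Bigl(\overline{\textstyle\bigcup_{\cL''\in\cG(\cL,\cL')}\cL''}\Bigr).
\]
In particular, $\off(P)$ does not depend on the choice of $P$. We call the pair $(\cL,\cL')$ \emph{regular} if \eqref{eq:main} holds for any two distinct loops of $\cG(\cL,\cL')$.

\begin{lemma}\label{lem:ancestral}
Almost surely, the following holds for all $V\in\cV$, all components $W$ of $V^\star$ and all rational $y\in W$. If $\cL$ is an ancestral loop of $\cL(y)$ in $W$, then $(\cL(y),\cL)$ is regular and
\[
D(\cL(y),\cL)+D(\cL,\partial W)=D(\cL(y),\partial W).
\]
\end{lemma}

\begin{proof}
Let $s$ and $T$ be the labels of $\cL$ and $\cL(y)$ in $W$, and let $Q$ be the ancestral path. Suppose that $Q_{s,T}$ visits $\cL'$ at time $a$ and $\cL''$ at time $b\ge a$. By Proposition~\ref{prop:allpaths} and \eqref{eq:Qab},
\[
D(\cL',\cL'')\le\Lambda(Q_{a,b})\le b-a .
\]
On the other hand, $T-s\le D(\cL,\cL(y))$ by the triangle inequality. Adding the displayed inequalities along the sequence $\cL,\cL',\cL'',\cL(y)$, we see that they are all equalities. Thus $Q_{a,b}$ is a geodesic, the first identity in \eqref{eq:main} holds for it, and $D(\cL,\cL(y))=T-s$.

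It also follows that each loop is visited at no more than one time in $[s,T]$. So $x_u\in\off(Q_{a,b})$ for all but countably many $u\in[a,b]$. By right-continuity, the closure of $\off(Q_{a,b})$ contains $x([a,b))$. The second identity in \eqref{eq:main} now follows from Proposition~\ref{prop:upper}(ii).
\end{proof}

The next lemma replaces $\partial W$ by a set which contains a metric ball. Let $y,z\in\BD$ and $r>0$ be rational. Let $I$ be a polygonal path with rational vertices from $z$ to $\BC\setminus\BD$. Define the closed connected set
\[
A=\cB_r(\cL(z))\cup I\cup(\BC\setminus\BD).
\]

\begin{lemma}\label{lem:target}
Almost surely on the event $\{\hL(y)\cap A=\emptyset\}$, for every $\varepsilon>0$ there is a loop $\cL$ such that $(\cL(y),\cL)$ is regular,
\[
D(\cL,A)\le\varepsilon,\qquad\text{and}\qquad D(\cL(y),\cL)+D(\cL,A)\le D(\cL(y),A).
\]
\end{lemma}

\begin{proof}
\step{1}{Approximation by polygons}
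Remove from $\BC$ all the closed dyadic squares of side $2^{-n}$ that meet $A$. Let $V_n$ be the component of the remaining set which contains $y$, if there is one. Then $V_n\in\cV$ and $\overline{V_n}\cap A=\emptyset$. The domains $V_n$ increase, and each continuum which contains $y$ and avoids $A$ lies in $V_n$ for large $n$. In particular, the events $\mathcal E_n=\{y\in V_n^\star\}$ increase to $\mathcal E=\{\hL(y)\cap A=\emptyset\}$. On $\mathcal E_n$, let $W_n$ be the component of $V_n^\star$ containing $y$. Let $\psi_n\colon\BD\to W_n$ be conformal with $\psi_n(0)=y$ and $\psi_n'(0)>0$.

For $V\in\cV$, the event $\{V_n=V\}$ belongs to $\mathcal F_V$, because on this event the ball $\cB_r(\cL(z))$ avoids $\overline V$. By (M2), given $\mathcal E_n$, the preimage under $\psi_n$ of the labeled ensemble in $W_n$ is a CLE$_4$ in $\BD$ with its uniform exploration.

\step{2}{A common ancestral loop}
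Fix $\varepsilon,\varepsilon'>0$. Ancestral loops with label less than $\varepsilon$ exist a.s. Hence there is $\beta>0$, not depending on $n$, such that the following event has conditional probability at least $1-\varepsilon'$ given $\mathcal E_n$: some ancestral loop of $\cL(y)$ in $W_n$ has label less than $\varepsilon$, and its preimage under $\psi_n$ surrounds a disk of radius $\beta$ contained in $(1-\beta)\BD$. By Fatou's lemma, this event occurs for infinitely many $n$ with probability at least $(1-\varepsilon')\BP[\mathcal E]$.

Since $\psi_n'(0)\ge\dist(y,\cL(y))$, the distortion theorem bounds the diameters of these ancestral loops from below, uniformly in $n$. By local finiteness, a single loop $\cL$ occurs for infinitely many $n$. As $\varepsilon'$ is arbitrary, such a loop exists a.s.\ on $\mathcal E$.

\step{3}{Conclusion of the proof}
By Lemma~\ref{lem:ancestral}, the pair $(\cL(y),\cL)$ is regular. For the values of $n$ found in Step~2, we have $D(\cL,\partial W_n)<\varepsilon$ and
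\[
D(\cL(y),\cL)+D(\cL,\partial W_n)=D(\cL(y),\partial W_n)\le D(\cL(y),A).
\]
If $s<D(\cL,A)$, then $\cB_s(\cL)\subset V_n$ for large $n$, and \eqref{eq:ballinW} gives $D(\cL,\partial W_n)\ge s$. Letting $n\to\infty$ proves both inequalities.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
We work on the almost sure event on which Lemma~\ref{lem:target} holds for all of the countably many choices of $(y,z,r,I)$. Let $P$ be a geodesic from $\cL_1$ to $\cL_2$, and write $d=D(\cL_1,\cL_2)$ and $\cG=\cG(\cL_1,\cL_2)$. We call $D(\cL_1,\cL)$ the \emph{time} of a loop $\cL\in\cG$. All these loops lie on $P$, so the distance between two of them is the difference of their times. By (M3), the times are dense in $[0,d]$.

\step{1}{Localization around a given time}
Fix $u\in[0,d)$. Choose loops $\cL^n\in\cG$ whose times $u_n$ increase strictly to $u$; if $u=0$, take $\cL^n=\cL_1$ instead. After passing to a subsequence, some points of $P\cap\cL^n$ converge to a point $p\in P$. We have $p\in\BD$ by (M3). Also $p\in\cB_u(\cL_1)$, so $p\notin\hL_2$.

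Choose a Jordan domain $V\in\cV$ with $\overline V\cap\hL_2=\emptyset$ which contains $p$, and also contains the filled loop through $p$ if there is one. Then $p\in V^\star$. Apply (U2) and (U3) to a compact neighborhood of $p$ in its component of $V^\star$. This gives $\tau>0$ such that $\cB_\tau(\cL^n)\subset V$ for all large $n$.

Fix such an $n$ with $u<u_n+\tau$, and a rational $r>0$ with $u<d-r<u_n+\tau$. Write $\cL^n=\cL(y)$ and $\cL_2=\cL(z)$ with $y,z$ rational. Choose a rational polygonal path $I$ from $z$ to $\BC\setminus\BD$ which avoids $\overline V$, and let $A$ be as in Lemma~\ref{lem:target}. By (M1), we have $\hL(y)\cap A=\emptyset$ and $D(\cL(y),A)\le d-u_n-r<\tau$.

\step{2}{A regular pair around that time}
Let $\cL$ be given by Lemma~\ref{lem:target} with $\varepsilon<d-r-u$, and put $\alpha=D(\cL,A)$. The ball $\cB_\alpha(\cL)$ meets $A$ and is contained in $\cB_\tau(\cL(y))\subset V$. It must therefore meet $\cB_r(\cL_2)$, so $D(\cL,\cL_2)\le\alpha+r$. Consequently,
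\[
d\le u_n+D(\cL(y),\cL)+D(\cL,\cL_2)\le u_n+D(\cL(y),A)+r\le d .
\]
Thus $\cL\in\cG$, and its time is at least $d-r-\varepsilon>u$.

We have found a regular pair of loops of $\cG$ whose time interval is a neighborhood of $u$ in $[0,d]$. Exchanging $\cL_1$ and $\cL_2$ gives the same conclusion for $u=d$.

\step{3}{Conclusion of the proof}
By the compactness of $[0,d]$ and the density of the times, there are loops $\cL_1=\cL'_0,\cL'_1,\dots,\cL'_k=\cL_2$ in $\cG$, with increasing times, such that each pair $(\cL'_{i-1},\cL'_i)$ is regular. Since $\off(P)=\bigcup_iE(\cL'_{i-1},\cL'_i)$, subadditivity gives both upper bounds in \eqref{eq:main}. The lower bound for $\Hphi$ is Proposition~\ref{prop:allpaths}.

For the lower bound on $N_\varepsilon$, choose in the interior of each of the $k$ time intervals a closed subinterval whose endpoints are times of loops. A subinterval $[a,b]$ gives a set $E(\cdot,\cdot)$ contained in $\cB_b(\cL_1)\cap\cB_{d-a}(\cL_2)$. By (M1), these $k$ sets are at positive Euclidean distance from each other, so their covering numbers add up for small $\varepsilon$. The total length of the subintervals can be made arbitrarily close to $d$, which completes the proof.
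\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Proposition~\ref{prop:allpaths}, every path in $\BD$ from $\cL_1$ to $\cL_2$ satisfies $\Lambda(P)\ge D(\cL_1,\cL_2)$. By (M3) and Theorem~\ref{thm:size}, geodesics are such paths and attain equality.

Conversely, let $P$ be a simple path in the carpet which attains the minimum. It is admissible, since a nondegenerate arc has infinite $\Hphi$-measure. Applying Proposition~\ref{prop:allpaths} to its consecutive pieces shows that its length is at most $\Lambda(P)=D(\cL_1,\cL_2)$. Hence $P$ is a geodesic.
\end{proof}

\appendix

\section{The harmonic measure of an SLE$_4$ bubble}\label{s:bubble}

We use two properties of $\mu$ from \cite{SW12,WW13a}. First, the bubbles of diameter at least one have finite mass, and dilating a set of bubbles by $\lambda$ divides its mass by $\lambda$. Second, if the bubble is traced clockwise up to a positive stopping time before it closes, then the remainder is a chordal SLE$_4$ from the tip to $0^+$.

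\begin{proof}[Proof of Lemma~\ref{lem:bubble}]
\step{1}{A diffusion}
Parameterize the bubble $\gamma$ by half-plane capacity. Let $X_t$ and $Z_t$ be the lengths of the images of the left and right sides of $\gamma[0,t]$ under the Loewner map. The sum $S_t=X_t+Z_t$ is continuous, increasing, and comparable to $\diam\gamma[0,t]$ \cite[Section~3.4]{Law05}. Let $S$ be its terminal value.

Seen from $\infty$, an SLE$_4$ targeted at $0^+$ is an SLE$_4(-2)$ with its force point there \cite{SchW05}. Hence, until $Z$ hits zero,
\[
dZ_t=-2\,dB_t,\qquad d\log S_t=\frac{2\,dt}{X_tZ_t},
\]
where $B$ is a standard Brownian motion. For $x<S$, let $u_x$ be the value of $Z_t/S_t$ at the time when $S_t=x$. For $x\ge S$, let $u_x=0$. In the time variable $\log x$, the process $u$ is a diffusion with generator $u(1-u)\partial_u^2-u\,\partial_u$, absorbed at zero.

\step{2}{The law of $S$}
By scaling, $\int u_x^n\,d\mu=a_n/x$ for $n\ge1$, with finite constants $a_n$. The generator maps $u^n$ to $n(n-1)u^{n-1}-n^2u^n$. Hence $-a_n=n(n-1)a_{n-1}-n^2a_n$ for $n\ge2$, which gives $a_n=2a_1/(n+1)$. These moments determine a finite measure on $(0,1]$, so $\mu[u_x\in du]=2a_1x^{-1}du$ there. In particular, $\mu[S>x]=2a_1/x$.

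To find $a_1$, let $x$ be small and condition on the curve up to the time when $S_t=x$. The probability that an SLE$_4$ leaves a point on its right is the harmonic measure of the right boundary arc seen from that point. So the bubble surrounds $i$ with conditional probability $(1+O(x))\,xu_x/\pi$. Our normalization gives $1=(1+O(x))a_1/\pi$. Hence $a_1=\pi$ and
\[
\mu[S>x]=2\pi/x .
\]
This implies the first assertion of the lemma.

\step{3}{Conclusion of the proof}
By scaling, under $\mu$ the shape $\gamma/S$ has a fixed probability law, independent of $S$. When $S$ is small, the harmonic measure on $\gamma$ seen from $i$ is the image of $(1+O(S))\pi^{-1}$ times Lebesgue measure on an interval of length $S$ under the inverse Loewner map.

Thus, on small bubbles and up to a density $1+O(S)$, the measure $\hM$ is described as follows. The size $S$ has distribution
\[
\frac S\pi\cdot\frac{2\pi\,dS}{S^2}=\frac{2\,dS}S,
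\]
and the shape together with its marked point has an independent, fixed probability law. In the disk, we have $\omega(\ell)\asymp S$ and $1-|f_\ell(y)|\asymp S\chi$. Here $\chi$ is the imaginary part of the marked point of the shape, which is bounded and a.s.\ positive. Large bubbles have finite total mass. Both asymptotics now follow by integrating $2\,dS/S$, using dominated convergence in $\chi$ for the second.
\end{proof}

\end{document}
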